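\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T2A,T1]{fontenc}
\DeclareSymbolFont{cyrillic}{T2A}{cmr}{m}{n}
\DeclareMathSymbol{\D}{\mathalpha}{cyrillic}{196}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf 1}
\newcommand{\TF}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{TV}}
\newcommand{\Db}{\overline{\D}}

\begin{document}

\title[Rare events for non-stationary sequences]{Point processes of rare events for non-stationary sequences: necessary and sufficient conditions and sharp rates}
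\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the marked point processes of rare events of a non-stationary sequence to converge to a compound Poisson process. We also bound the total variation distance to a Poisson cluster process with no hypothesis on short returns. For sequential systems and targets of size $1/n$, the bound is $O(\log n/n)$ under exponential loss of memory and $O(n^{\alpha-1})$ for intermittent maps with parameters at most $\alpha<1$. Both rates are optimal. Finally, we identify the limit for slowly converging $\beta$ transformations, and for random Lasota--Yorke maps at every target point.
\end{abstract}

\maketitle

\section{Introduction}

Along a typical orbit of a chaotic system, the visits to a small region come in short bursts, separated by long and nearly independent waiting times. This picture is made precise by the convergence of point processes of rare events to compound Poisson processes, which is known for many measure preserving systems (see \cite{LFFF16}). When the map changes with time, as in sequential \cite{CR07} and random dynamical systems, stationarity is lost, and there may be no periodic orbit to tell us what the bursts look like.

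Extreme value laws for such systems were obtained in \cite{FFV17,FFV18}. Freitas, Freitas, Magalh\~aes and Vaienti \cite{FFMV} then proved that Marked Point Processes of Rare Events (MREPP) converge to a homogeneous compound Poisson process. Besides the existence of an extremal index and of a multiplicity distribution, their main theorem assumes a mixing condition $\D_q^*$, a condition $\D_q'^*$ that forbids quick returns after a cluster, and a condition $U\!LC_q$ against long clusters.

Much of the later work concerns random systems. Quenched compound Poisson laws were proved by spectral methods in \cite{AFGV} and by block approximations in \cite{AHV}, assuming that certain limits describing the short returns exist. Auer \cite{A26} obtained Poisson limits for aperiodic systems with non-uniform mixing constants. Wang \cite{W26} studied clusters at the neutral point of random intermittent maps, a regime that we do not consider. For stationary systems, run lengths tending to infinity are used in \cite{FFT}, and error bounds appear in \cite{HSV99,CC13,BS,GHV}. There are also classical criteria for convergence in terms of blocks \cite{HHL88,BL,N19}. These take the asymptotic independence of long blocks as a standing hypothesis, which is what the conditions of \cite{FFMV} were designed to avoid.

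Our first purpose is to replace the sufficient conditions of \cite{FFMV} by weaker ones that are also necessary (Theorem~\ref{thm:main}). It follows that $U\!LC_q$ can be deleted from their theorem, that the limit may be inhomogeneous, and that $\D_q'^*$ can be deleted too if mixing holds for growing run lengths. Our second purpose is to bound the error in total variation, for the whole process, with no recurrence hypothesis (Theorem~\ref{thm:tv}). The bound has the optimal order for expanding maps and for arbitrary sequences of intermittent maps with parameters at most $\alpha<1$. For the latter we deduce Poisson statistics at every centre outside a set of Hausdorff dimension zero, whereas \cite{FFV18} gave the law of the maximum for parameters below $1/7$ and almost every centre.

The proofs use no blocks. They compare the future seen from a rare event with the unconditioned future, an idea found in \cite{HSV99,CC13,Z22}. The total variation bound also uses declumping, as in \cite{AGG89}, and successive replacement by independent variables, as in \cite{S75,CC13}.

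Section~\ref{sec:setting} states the general results and Section~\ref{sec:proofs} proves them. Section~\ref{sec:seq} treats sequential systems, including the $\beta$ transformations of \cite{FFMV} at and beyond the critical speed of convergence. Section~\ref{sec:random} treats random maps with arbitrary ergodic driving and arbitrary target points.

\section{The setting and statement of results}\label{sec:setting}

Given random variables $X_i$ and thresholds $u_{n,i}$, we observe the exceedances $U_i=\{X_i>u_{n,i}\}$ for $0\le i<n$, and we set $U_i=\emptyset$ for all other $i$. Everything may depend on $n$, which is often suppressed. Put
\[
p_i=\p(U_i),\qquad \Lambda=\sum_i p_i,\qquad \lambda(t)=\max_s\sum_{s\le i\le s+t}p_i .
\]
For the convergence results we assume only that
\begin{equation}\label{eq:U}
\lim_{\delta\to0}\limsup_{n\to\infty}\lambda(\delta n)=0 .
\end{equation}
Then $\Lambda$ is bounded. Condition \eqref{eq:U} holds if $\sum_{i<sn}p_i\to\tau s$ for all $s$, as assumed in \cite{FFMV}. The longer windows $[0,Hn)$ and the time unit $v_n\sim n/\tau$ used there amount to a linear change of time.

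\subsection{Marked point processes of rare events}

Let $D_i\in[0,\infty)$ be any random variables such that $D_i=0$ outside $U_i$. The associated MREPP is the random measure
\[
A_n=\sum_i D_i\,\delta_{i/n}\quad\text{on }[0,1].
\]
For an integer $q\ge0$, the \emph{run length}, a \emph{$q$-cluster} is a maximal set of exceedance times whose consecutive elements differ by at most $q$. A cluster \emph{straddles} a number $u$ if it has elements $i<u\le j$. At most one cluster does so, and this happens with probability at most $\lambda(q)$.

In \cite{FFMV}, the mark $\mathfrak m(C)$ of a set $C$ of exceedance times is a normalising constant times $\#C$ (REPP), $\sum_{i\in C}(X_i-u_{n,i})$ (AOT) or $\max_{i\in C}(X_i-u_{n,i})$ (POT), with $\mathfrak m(\emptyset)=0$. An interval $I$ receives the mass $\mathscr A_n(I)=\sum_C\mathfrak m(C\cap I)$, summed over the $q$-clusters. These three \emph{standard cases} correspond to
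\[
D_i=\mathfrak m(C\cap[i,n))-\mathfrak m(C\cap(i,n)),\qquad i\in C .
\]
Indeed, $\sum_{i\in I}D_i=\mathscr A_n(I)$ unless a cluster meeting $I=[a,b)$ straddles $b$. For $q=o(n)$ the two descriptions therefore have the same limits.

Let $\nu$ be a finite measure on $[0,1]\times(0,\infty)$ whose first marginal has no atoms. The \emph{compound Poisson process} $A_\nu$ is $\sum_jx_j\delta_{s_j}$, where $(s_j,x_j)$ are the points of a Poisson process of intensity $\nu$. A \emph{step function} is a finite sum $f=\sum_\ell y_\ell\I_{[a_\ell,b_\ell)}$ over disjoint subintervals of $[0,1)$, with $y_\ell\ge0$. By \cite[Theorem~4.2]{K86}, $A_n$ converges in distribution to $A_\nu$, written $A_n\Rightarrow A_\nu$, if and only if for all step functions
\[
\E e^{-A_n(f)}\to e^{-\Psi(f)},\qquad\text{where }\Psi(f)=\int(1-e^{-f(s)x})\,d\nu(s,x).
\]

\subsection{Necessary and sufficient conditions}

Fix a run length $q$. On $U_i$, let $e(i)$ be the last element of the $q$-cluster of $i$ and let $M_i=D_i+\dots+D_{e(i)}$. Set $M_i=0$ outside $U_i$. For $x\ge0$ define
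\[
A^q_{n,i}(x)=\{M_i-D_i\le x<M_i\}.
\]
A cluster of total mass greater than $x$ contains exactly one time $i$ at which this event occurs, and the other clusters contain none. In the standard cases these are the events $A_{n,i}(x/a_n)$ of \cite{FFMV}. For a step function $f$, put
\[
W_i=\int_0^\infty f(i/n)e^{-f(i/n)x}\,\I_{A^q_{n,i}(x)}\,dx,\qquad G_k=\exp\Big(-\sum_{j\ge k}f(j/n)D_j\Big).
\]
A pair of integer sequences $q_n\ge0$, $t_n\ge1$ is \emph{admissible} if $q_n=o(t_n)$ and $t_n=o(n)$.

\begin{condition}[$\Db(q_n,t_n)$]
For every step function $f$, with run length $q_n$,
\[
\sum_i\Cov(W_i,G_{i+t_n})\to0 .
\]
\end{condition}

\begin{condition}[$I(q_n,\nu)$]
For all $s\in[0,1]$ and all $x>0$ with $\nu([0,1]\times\{x\})=0$,
\[
\sum_{i<sn}\p\big(A^{q_n}_{n,i}(x)\big)\to\nu\big([0,s]\times(x,\infty)\big).
\]
\end{condition}

Let $Q_i=U_i\setminus\bigcup_{k=1}^qU_{i+k}$ be the event that a $q$-cluster ends at time $i$, and let
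\[
R_n(q,t)=\sum_i\p\Big(Q_i\cap\bigcup_{k=1}^tU_{i+k}\Big).
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:U}. The following are equivalent.
\begin{enumerate}
\item[(i)] $A_n\Rightarrow A_\nu$.
\item[(ii)] Conditions $\Db(q_n,t_n)$, $I(q_n,\nu)$ and $I(t_n,\nu)$ hold for some admissible pair.
\item[(iii)] There is $q_n^0=o(n)$ such that they hold for every admissible pair with $q_n\ge q_n^0$.
\end{enumerate}
Moreover, if an admissible pair satisfies $\Db(q_n,t_n)$ and $R_n(q_n,t_n)\to0$, then \textup{(i)} is equivalent to $I(q_n,\nu)$.
\end{theorem}

To compare with \cite{FFMV}, consider a standard case with run length $q$, and set
\[
\gamma_n(q,t)=\sum_i\sup_{x,F}\big|\p(A^q_{n,i}(x)\cap F)-\p(A^q_{n,i}(x))\p(F)\big| .
\]
Here $x\ge0$ and $F=\bigcap_\ell\{\mathscr A_n(I_\ell)\le x_\ell\}$, for finitely many disjoint intervals $I_\ell\subset[i+t,n)$. Condition $\D_q^*$ bounds the summands uniformly by $o(1/n)$ for some gap $t_n^*=o(n)$, so it gives $\gamma_n(q,t_n^*)\to0$. Condition $\D_q'^*$ refers to a division of the window into $k_n+1$ blocks, where $k_nt_n^*\max_ip_i\to0$. It asks that the sum of $\p(Q_j\cap U_r)$ over the pairs $j<r$ in a common block tend to $0$.

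\begin{corollary}\label{cor:main}
Assume \eqref{eq:U} and consider a standard case with run length $q_n=o(n)$. Suppose that either
\begin{enumerate}
\item[(a)] $q_n=q$ is constant, and $\D_q^*$ and $\D_q'^*$ hold; or
\item[(b)] $\gamma_n(0,q_n)\to0$, and $\gamma_n(q_n,t_n)\to0$ for some $t_n=o(n)$.
\end{enumerate}
Then $A_n\Rightarrow A_\nu$ if and only if $I(q_n,\nu)$ holds.
\end{corollary}

The hypotheses of \cite{FFMV} on the extremal index $\theta$ and the multiplicity distribution $\pi$ give $I(q,\nu)$ with $d\nu=\theta\tau\,ds\,d\pi$.\footnote{In the preprint version of \cite{FFMV}, the block sums in the condition defining $\theta$ should be multiplied by $k_n$. Without this factor both sums tend to $0$ and $\theta$ is not determined.} So (a) contains their main theorem, without $U\!LC_q$ and with a converse. Case (b) assumes only mixing.

\begin{remark}
Mixing for all fixed run lengths is not enough, and $I(t_n,\nu)$ cannot be omitted from (ii). Take the REPP and toss a fair coin. On heads, let the exceedances be independent with probability $2/n$. On tails, let them be independent with probability $1/n$, and repeat each one $\lfloor\sqrt n\rfloor$ steps later. Given either outcome, $A^q_{n,i}(x)$ has probability $(2/n)\I_{x<1}+O(n^{-2})$ for fixed $q$ and $i\ge\sqrt n$. Hence $\gamma_n(q,\lceil2\sqrt n\rceil)\to0$, and $I(q,\nu)$ holds with $\nu=2\,ds\otimes\delta_1$. But $\p(A_n([0,s))=0)\to(e^{-s}+e^{-2s})/2$.
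\end{remark}

\subsection{Approximation in total variation}

Now let $\xi_i$ be random labels in $\{0,1,\dots,d\}$ with $\{\xi_i\ne0\}=U_i$. For example, $\xi_i$ may record which of $d$ levels is the highest one exceeded. Let
\[
\Xi=\sum_{i:\,\xi_i\neq0}\delta_{(i,\xi_i)} .
\]
Write $\xi_{[i,j]}=(\xi_i,\dots,\xi_j)$ and $\xi_{>j}=(\xi_k)_{k>j}$. Our mixing coefficient compares a short word that begins with an exceedance with the distant future:
\[
\Gamma(l,t)=\sum_i\sum_{w:\,w_0\ne0}\sum_v\big|\p(\xi_{[i,i+l]}=w,\ \xi_{>i+t}=v)-\p(\xi_{[i,i+l]}=w)\,\p(\xi_{>i+t}=v)\big| .
\]
A \emph{Poisson cluster process} is the sum of the points of a finite Poisson process on the set of non-zero finite point measures on $\{0,\dots,n-1\}\times\{1,\dots,d\}$. Let $\eta_i=\xi_{[i,i+q]}$ if a $q$-cluster begins at $i$, and $\eta_i=0$ otherwise. Independently for each $i$ and each word $w$ with $w_0\neq0$, place at position $i$ a Poisson number of copies of $w$, with mean $\p(\eta_i=w)$. Their non-zero letters form a Poisson cluster process, which we call $\Xi^q$.

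\begin{theorem}\label{thm:tv}
For all integers $n\ge1$, $q\ge0$ and $t\ge2q$,
\[
\dtv(\Xi,\Xi^q)\le2\Gamma(0,q)+2\Gamma(2q,t)+6\Lambda\lambda(t).
\]
\end{theorem}

\section{Convergence and approximation of rare events point processes}\label{sec:proofs}

\subsection{A recursion for Laplace transforms}

The next lemma replaces the blocking argument. It holds for any finite number of events $U_i$.

\begin{lemma}\label{lem:rec}
Let $Y_i\in[0,1]$ be random variables equal to $1$ outside $U_i$. Put $G_k=\prod_{j\ge k}Y_j$ and $g_k=\E G_k$. For numbers $0\le c_i\le p_i$ and $t\ge1$, let
\[
\Delta=\max_k\Big|\sum_{i\ge k}(g_{i+1}-g_i-c_ig_{i+t})\Big|,\qquad
\Delta'=\max_k\Big|g_k-\exp\Big(-\sum_{i\ge k}c_i\Big)\Big| .
\]
Then $\Delta'\le e^\Lambda(\Delta+2\Lambda\lambda(t))$ and $\Delta\le(1+\Lambda)(\Delta'+2\Lambda\lambda(t))$.
\end{lemma}

\begin{proof}
Let $h_k=\prod_{i\ge k}(1-c_i)$ and $d_k=h_k-g_k$. Since $h_{i+1}-h_i=c_ih_{i+1}$,
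\[
r_k:=\sum_{i\ge k}(g_{i+1}-g_i-c_ig_{i+1})=d_k+\sum_{i\ge k}c_id_{i+1}.
\]
Thus $\max|r_k|\le(1+\Lambda)\max|d_k|$, and backward induction gives $|d_k|\le\max_j|r_j|\prod_{i\ge k}(1+c_i)$. As $|g_{i+t}-g_{i+1}|\le\lambda(t)$, the numbers $\max|r_k|$ and $\Delta$ differ by at most $\Lambda\lambda(t)$. Finally, $\max|d_k|$ and $\Delta'$ differ by at most $\sum c_i^2\le\Lambda\lambda(t)$.
\end{proof}

Given a step function $f$ and a run length $q$, take $Y_i=e^{-f(i/n)D_i}$. Put $V_i=(1-Y_i)Y_{i+1}\cdots Y_{e(i)}$ on $U_i$, and $V_i=0$ elsewhere. Over a cluster $C$ these terms telescope to
\[
v_C:=\sum_{i\in C}V_i=1-\prod_{i\in C}Y_i .
\]
Let $\Psi_{n,q}(f)=\E\sum_Cv_C$, the sum being over the $q$-clusters.

\begin{lemma}\label{lem:clusters}
Assume \eqref{eq:U} and let $q=q_n=o(n)$.
\begin{enumerate}
\item[(a)] $\sum_i\E|W_i-V_i|\to0$.
\item[(b)] $I(q_n,\nu)$ implies $\Psi_{n,q_n}(f)\to\Psi(f)$ for all step functions. Conversely, this convergence for $f=y\I_{[0,s)}$, with $y$ and $s$ rational, implies $I(q_n,\nu)$.
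\item[(c)] For $t>q$ we have $0\le\Psi_{n,q}(f)-\Psi_{n,t}(f)\le R_n(q,t)$ and
\[
\sum_i\E|G_{i+1}-G_i-V_iG_{i+t}|\le\Psi_{n,q}(f)-\Psi_{n,t}(f)+\Lambda q/t .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $W_i=e^{-f(i/n)(M_i-D_i)}-e^{-f(i/n)M_i}$. So $W_i=V_i$ unless the cluster of $i$ straddles one of the points $na_\ell$, $nb_\ell$. The expected number of such clusters is $O(\lambda(q))$. On each of them, by telescoping, $\sum V_i\le1$ and $\sum W_i$ is at most the number of steps of $f$.

(b) Put $K_n(s,x)=\sum_{i<sn}\p(A^q_{n,i}(x))\le\Lambda$. By (a),
\[
\Psi_{n,q}(f)=\sum_\ell\int_0^\infty y_\ell e^{-y_\ell x}\big(K_n(b_\ell,x)-K_n(a_\ell,x)\big)\,dx+o(1),
\]
and dominated convergence gives the first assertion. For the converse, $K_n(s,x)$ is within $\lambda(q)$ of the expected number of clusters contained in $[0,sn)$ with mass greater than $x$. This number is bounded and nonincreasing in $x$. Helly's theorem and the uniqueness of Laplace transforms give the required limit for rational $s$. Monotonicity in $s$ gives it for all $s$.

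(c) On $U_i$ we have $G_{i+1}-G_i=V_iG_{e(i)+1}$. Each cluster therefore contributes at most $1$ to $\sum_i|G_{i+1}-G_i-V_iG_{i+t}|$. A cluster of diameter at least $t$ has at least $t/q$ elements, so the expected number of such clusters is at most $\Lambda q/t$.

For a $q$-cluster $C$, let $C'$ be the $t$-cluster containing it, and let $b_C$ be the product of the $Y_j$ with $j\in C'$, $j>\max C$. If $C$ has diameter less than $t$ and $i\in C$, then $e(i)<i+t\le e(i)+t$. Hence $0\le G_{i+t}-G_{e(i)+1}\le1-b_C$, and $C$ contributes at most $v_C(1-b_C)$. Telescoping once more gives $\sum_{C\subset C'}v_Cb_C=1-\prod_{j\in C'}Y_j$, so
\[
\E\sum_Cv_C(1-b_C)=\Psi_{n,q}(f)-\Psi_{n,t}(f).
\]
This proves the displayed estimate. The bound by $R_n(q,t)$ follows because $b_C=1$ unless an exceedance occurs within $t$ steps after $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that an admissible pair satisfies
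\begin{equation}\label{eq:same}
\Psi_{n,q_n}(f)-\Psi_{n,t_n}(f)\to0\quad\text{for all step functions }f.
\end{equation}
We claim that $\Db(q_n,t_n)$ is then equivalent to
\begin{equation}\label{eq:approx}
\E e^{-A_n(f)}-e^{-\Psi_{n,q_n}(f)}\to0\quad\text{for all step functions }f.
\end{equation}
Use Lemma~\ref{lem:rec} with $c_i=\E W_i$ and $t=t_n$. By Lemma~\ref{lem:clusters}(a),(c),
\[
\sum_i\big|g_{i+1}-g_i-c_ig_{i+t}-\Cov(W_i,G_{i+t})\big|\to0 .
\]
Applied to $f\I_{[s,1)}$, condition $\Db(q_n,t_n)$ says that $\sum_{i\ge sn}\Cov(W_i,G_{i+t})\to0$, while \eqref{eq:approx} says that $g_{\lceil sn\rceil}-\exp(-\sum_{i\ge sn}c_i)\to0$. The quantities $|\Cov(W_i,G_{i+t})|$, $g_{i+1}-g_i$ and $c_i$ lie in $[0,p_i]$. So by \eqref{eq:U}, if either convergence holds for every $s$, it is uniform in $s$. Thus $\Db(q_n,t_n)$ means that $\Delta\to0$ for all $f$, and \eqref{eq:approx} means that $\Delta'\to0$ for all $f$. Lemma~\ref{lem:rec} proves the claim.

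By Lemma~\ref{lem:clusters}(b),(c), property \eqref{eq:same} follows both from (ii) and from $R_n(q_n,t_n)\to0$. The claim and Lemma~\ref{lem:clusters}(b) then give (ii)$\Rightarrow$(i) and the last assertion of the theorem. Clearly (iii)$\Rightarrow$(ii).

Assume (i). Divide $[0,1)$ into $L$ equal intervals $J$ and put $S_{n,L}(f)=\sum_J\E(1-e^{-A_n(f\I_J)})$. Since the first marginal of $\nu$ has no atoms,
\[
\lim_{L\to\infty}\lim_{n\to\infty}S_{n,L}(f)=\lim_{L\to\infty}\sum_J\big(1-e^{-\Psi(f\I_J)}\big)=\Psi(f).
\]
We use the subadditivity of $x\mapsto1-e^{-x}$ twice. If $q\ge n/L$, the exceedances in each $nJ$ belong to a single cluster, so $\Psi_{n,q}(f)\le S_{n,L}(f)$. For any $q$, outside an event of probability at most $L\lambda(q)$ each cluster lies in a single $nJ$, so $\Psi_{n,q}(f)\ge S_{n,L}(f)-L^2\lambda(q)$.

Choose $L_n\to\infty$ so slowly that $S_{n,L_n}(f)\to\Psi(f)$ for the countably many functions in Lemma~\ref{lem:clusters}(b), and put $q_n^0=\lceil n/L_n\rceil$. The upper bound with $L=L_n$ and the lower bound with fixed $L$ show that $I(q_n,\nu)$ holds whenever $q_n^0\le q_n=o(n)$. For an admissible pair with $q_n\ge q_n^0$, this applies to $t_n$ as well. Hence \eqref{eq:same} and \eqref{eq:approx} hold, and the claim gives $\Db(q_n,t_n)$.
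\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We first show that $\gamma_n(q_n,t_n)\to0$ implies $\Db(q_n,t_n)$. Write $q=q_n$, $t=t_n$ and
\[
\tilde G_{i+t}=\exp\Big(-\sum_\ell y_\ell\,\mathscr A_n\big([na_\ell,nb_\ell)\cap[i+t,n)\big)\Big).
\]
Since $e^{-yZ}=\int_0^\infty ye^{-yx}\I_{Z\le x}\,dx$ for $y>0$, this is an average of indicators of events allowed in $\gamma_n(q,t)$. It equals $G_{i+t}$ on the event $F_i$ that there is no exceedance in $\bigcup_\ell[nb_\ell-q,nb_\ell)\cap[i+t,n)$. The event $F_i$ is also allowed, and $\p(F_i^c)=O(\lambda(q))$. Now
\[
|\Cov(W_i,G_{i+t})|\le|\Cov(W_i,\tilde G_{i+t})|+|\Cov(W_i,\I_{F_i})|+2p_i\p(F_i^c),
\]
and the sum over $i$ is at most $2\gamma_n(q,t)+O(\lambda(q))$.

As $\gamma_n(q,t)$ is nonincreasing in $t$, we may enlarge the gap to make the pair admissible. In case (a), choose $t_n\ge t_n^*$ with $t_n\to\infty$, $t_n=o(n)$ and $k_nt_n\max p_i\to0$. Separating the last $t_n$ times of each block gives $R_n(q,t_n)\le o(1)+k_nt_n\max p_i$. In case (b), $R_n(q_n,t_n)\le\gamma_n(0,q_n)+\Lambda\lambda(t_n)$, because $A^0_{n,i}(0)=U_i$ when the run length is $0$. In both cases the last assertion of Theorem~\ref{thm:main} applies.
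\end{proof}

\subsection{Bounds in total variation}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
Let $E_i=U_i\cap\bigcup_{q<k\le t}U_{i+k}$ and $r=\sum_i\p(E_i)$. By the definition of $\Gamma$,
\begin{equation}\label{eq:r}
r\le\tfrac12\Gamma(0,q)+\Lambda\lambda(t).
\end{equation}
If no $E_i$ occurs, every $q$-cluster has diameter at most $q$, because $t\ge2q$. Then $\Xi$ is the superposition of the words $\eta_i$.

Replace $\eta_0,\eta_1,\dots$ one at a time by independent copies. This shows that the law of $(\eta_i)$ differs from the product of its marginals, in total variation, by at most
\begin{equation}\label{eq:hybrid}
\sum_i\sum_{w\ne0}\sum_v\big|\Cov(\I_{\eta_i=w},\I_{\eta_{>i}=v})\big| .
\end{equation}
Here we have used that the covariance for $w=0$ is minus the sum of the others.

Let $\eta'_{>i}$ be the sequence $\eta_{>i}$ computed after erasing all exceedances up to time $i+t$. It is a function of $\xi_{>i+t}$. It equals $\eta_{>i}$ if there is no exceedance in $(i,i+t]$. It also equals $\eta_{>i}$ on $U_i\setminus E_i$: there no cluster begins in $(i,i+t]$, and the $\eta_j$ with $j>i+t$ depend only on $\xi_{>i+q}$. So replacing $\eta_{>i}$ by $\eta'_{>i}$ changes \eqref{eq:hybrid} by at most $2r+2\Lambda\lambda(t)$.

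For a word $w$ with $w_0\ne0$ write
\[
\I_{\eta_i=w}=\I_{\xi_{[i,i+q]}=w}-\sum_{j=i-q}^{i-1}\I_{E_{j,i,w}},
\]
where $E_{j,i,w}$ is the event that $\xi_{[i,i+q]}=w$ and the last exceedance before $i$ is at $j$. For fixed $j$, these events are disjoint subsets of $U_j$ determined by $\xi_{[j,j+2q]}$, and $\eta'_{>i}$ is a function of $\xi_{>j+t}$. The modified sum \eqref{eq:hybrid} is therefore at most $\Gamma(q,t)+\Gamma(2q,t)\le2\Gamma(2q,t)$.

Finally, replacing the Bernoulli number of words at each position by a Poisson number with the same mean costs at most $\sum p_i^2\le\Lambda\lambda(t)$. In total, $\dtv(\Xi,\Xi^q)\le3r+2\Gamma(2q,t)+3\Lambda\lambda(t)$, and \eqref{eq:r} concludes the proof.
\end{proof}

The lower bounds will come from the following observation.

\begin{lemma}\label{lem:lower}
Let $1\le k\le n$. Suppose that $\p(\Xi\ne0)\ge c>0$ and that, almost surely, distinct exceedances are at least $k$ steps apart. Then $\dtv(\Xi,\Xi')\ge c'k/n$ for every Poisson cluster process $\Xi'$, where $c'>0$ depends only on $c$.
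\end{lemma}

\begin{proof}
If the expected number of clusters of $\Xi'$ is less than $c/2$, the distance is at least $c/2$. Otherwise divide the window into $N=\lceil n/k\rceil$ intervals of at most $k$ times. The numbers of clusters beginning in these intervals are independent Poisson variables with means $\mu_j$, where $\sum\mu_j\ge c/2$. The function $\psi(x)=x-\log(1+x)$ is convex and increasing, and $\psi(x)\ge x^2/4$ on $[0,1]$. So all these variables are at most $1$ with probability $e^{-\sum\psi(\mu_j)}\le e^{-c^2/(16N)}$. On the complementary event $\Xi'$ has two points in one interval, which $\Xi$ never has.
\end{proof}

\section{Application to sequential systems}\label{sec:seq}

Let $T_1,T_2,\dots$ be non-singular maps of a probability space with reference measure $m$, and let $P_i$ be their transfer operators. On $[0,1]$, $m$ is Lebesgue measure. Write $T_{i,k}=T_{i+k}\circ\dots\circ T_{i+1}$, $P_{i,k}=P_{i+k}\cdots P_{i+1}$ and $\TF_i=T_{0,i}$. We take $\p=\rho_0m$, so that $\TF_i$ has density $\rho_i=P_{0,i}\rho_0$.

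At time $i$ there is a target $B_i$, divided into cells $B_{i,1},\dots,B_{i,d}$, with complement $B_{i,0}$. For $0\le i<n$ we set $\xi_i=a$ if $\TF_i\in B_{i,a}$. The targets at different times need not be related in any way.

\subsection{Exponential loss of memory}

\begin{theorem}\label{thm:exp}
Suppose that there are a normed space of integrable functions and constants $K\ge1$, $0<\vartheta<1$ such that, for all $i,k\ge0$ and $0\le a\le d$,
\[
\|\rho_i\|\le K,\qquad\|P_{i+1}(\I_{B_{i,a}}g)\|\le K\|g\|,\qquad \|P_{i,k}g\|_1\le K\vartheta^k\|g\|\ \text{ if }\textstyle\int g\,dm=0 .
\]
If $p_i\le\eps\le1/2$ for all $i$, and $q=\lceil2\log\eps/\log\vartheta\rceil$, then
\[
\dtv(\Xi,\Xi^q)\le C\,n\eps^2\log(1/\eps),\qquad C=C(K,\vartheta,d).
\]
\end{theorem}

With the space $BV$ and cells that are intervals, this covers the sequential and random examples of \cite{FFMV}.

\begin{proof}
Let $g_w$ be the density of the image under $\TF_{i+l+1}$ of $\p$ restricted to $\{\xi_{[i,i+l]}=w\}$. Then $\|g_w\|\le K^{l+2}$. The sequence $\xi_{>i+t}$ is a function of $\TF_{i+t+1}$. So for $t\ge l$, the sum over $v$ in $\Gamma(l,t)$ is at most
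\[
\Big\|P_{i+l+1,t-l}\Big(g_w-\rho_{i+l+1}\int g_w\,dm\Big)\Big\|_1\le2K^{l+3}\vartheta^{t-l}.
\]
Thus $\Gamma(l,t)\le2n(d+1)^{l+1}K^{l+3}\vartheta^{t-l}$. If $t$ is a large enough fixed multiple of $q$, both $\Gamma(0,q)$ and $\Gamma(2q,t)$ are $O(n\eps^2)$. Since $\Lambda\lambda(t)\le n\eps^2(t+1)$, Theorem~\ref{thm:tv} gives the result.
\end{proof}

\subsection{Intermittent maps}

Fix $\alpha\in(0,1)$ and any sequence $\alpha_i\in(0,\alpha]$. Let $\p=m$ and consider the maps of \cite{LSV99},
\[
T_i(x)=\begin{cases}x(1+(2x)^{\alpha_i}),&0\le x\le1/2,\\2x-1,&1/2<x\le1.\end{cases}
\]

\begin{theorem}\label{thm:lsv}
Let $0<b<1$ and let each $B_i\subset[b,1]$ be an interval of length at most $\eps$, divided into $d$ intervals. Then, with $q=\lceil\eps^{-\alpha}\rceil$,
\[
\dtv(\Xi,\Xi^q)\le C\,n\eps^{2-\alpha},\qquad C=C(\alpha,b,d).
\]
\end{theorem}

We use two known facts. Let $\mathcal C$ be the set of continuous nonincreasing probability densities $g$ on $(0,1]$ such that $x^{1+\alpha}g(x)$ is nondecreasing and $g(x)\le ax^{-\alpha}$. For a large enough $a\ge4$, which we fix, every $P_i$ preserves $\mathcal C$ \cite{LSV99,AHNTV15}. In particular $\rho_i\in\mathcal C$. Secondly, by \cite[Theorem~1.1(a) and Section~3]{KL21},
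\begin{equation}\label{eq:KL}
\|P_{i,k}(g-g')\|_1\le Ck^{1-1/\alpha}\qquad\text{for all }g,g'\in\mathcal C,
\end{equation}
with $C$ independent of the sequence of maps.

Put $\delta_k=(1+k)^{-1/\alpha}$, a summable sequence. Fix $i$, write $x_k=\TF_{i+k}$, and let $\F_k$ be generated by the events $\{x_j>1/2\}$, $0\le j<k$.

\begin{lemma}\label{lem:lsv}
\begin{enumerate}
\item[(a)] Given an atom of $\F_k$, the density of $x_k$ at $y$ is at most $1/y$. If $x_{k-1}>1/2$ on the atom, this density belongs to $\mathcal C$.
\item[(b)] The intervals of monotonicity of any $T_{j,k}$ have length at most $C\delta_k$.
\item[(c)] For $E\in\F_k$ and Borel sets $B\subset[b/2,1]$,
\[
\p(U_i\cap E\cap\{x_k\in B\})\le C\big(\p(U_i\cap E)+\delta_k\big)m(B).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The conditional density is obtained from $\rho_i$ by applying $k$ operators $g\mapsto(g\circ\psi)\psi'$, where $\psi$ is an inverse branch, and normalising. As $\psi$ is concave, each operator preserves nonincreasing functions. This gives the bound $1/y$.

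Each operator also preserves the monotonicity of $x^{1+\alpha}g(x)$, because $(T_j(x)/x)^{1+\alpha}/T_j'(x)$ is nondecreasing on both branches. This is clear on the right branch. On the left one it equals $(1+u)^{1+\alpha}/(1+(1+\alpha_j)u)$ with $u=(2x)^{\alpha_j}$, whose logarithmic derivative in $u$ is nonnegative. If the last branch is the right one, the resulting density therefore varies by a factor of at most $2^{1+\alpha}\le4$, and so lies in $\mathcal C$.

(b) Let $\psi_*$ be the inverse of the left branch with parameter $\alpha$. By concavity, every inverse branch maps an interval of length $y$ to one of length at most $\psi_*(y)$. Moreover, $\psi_*^k(1)\le C\delta_k$, since $\psi_*(y)^{-\alpha}-y^{-\alpha}$ is bounded below by a positive constant.

(c) Enlarge $U_i$ to the union of the atoms of $\F_k$ that meet it. This adds parts of at most two atoms. Their probability is at most $C\delta_k$, by (b), the inclusion $B_i\subset[b,1]$ and the bound $\rho_i(y)\le1/y$. Now apply (a) on each atom.
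\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lsv}]
We may assume that $\eps$ is small. We apply Theorem~\ref{thm:tv} with gap $8q$. Since $p_j\le\eps/b$, we have $\Lambda\lambda(8q)\le Cn\eps^{2-\alpha}$. It remains to show that the $i$th summand $\Gamma_i$ of $\Gamma(l,t)$ is $O(\eps^{2-\alpha})$ when $4l\le t$ and $q\le t\le8q$.

Let $S$ be the first $k\ge1$ such that $x_{k-1}>1/2$ and the word $\xi_{[i,i+l]}$ is constant on the current atom of $\F_k$. This is a stopping time. With $N=\lceil1/\eps\rceil$, we claim that
\begin{equation}\label{eq:tail}
\p(U_i\cap\{S>k\})\le C\delta_k\qquad\text{for }t\le k\le N .
\end{equation}
Let $h=\lfloor k/2\rfloor$. On $U_i\cap\{S>k\}$ one of two things happens.

The first is that the word is not constant on the atom of $\F_h$. By Lemma~\ref{lem:lsv}(b) and $l\le k/4$, some $x_j$ with $j\le l$ is then within $C\delta_k$ of an endpoint of a cell of $B_{i+j}$.

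The second is that $x_h,\dots,x_{k-1}\le1/2$. For small $\eps$, Lemma~\ref{lem:lsv}(b) and $x_0\ge b$ show that $x_j>1/2$ for some $j<h$. For the last such $j$, the point $x_j$ is within $C\delta_k$ of $1/2$.

In both cases some $x_j$ with $j\le h$ lies in a non-random subset of $[b/2,1]$ of measure at most $C\delta_k$. By Lemma~\ref{lem:lsv}(c), the probability in \eqref{eq:tail} is at most $C\delta_k\sum_{j\le h}(\eps+\delta_j)\le C\delta_k$, as claimed.

We can write $\Gamma_i=2\sum_{w}\Cov(\I_{\xi_{[i,i+l]}=w},F_w)$, where $w_0\ne0$ and the $F_w$ are suitable $\{0,1\}$-valued functions of $\xi_{>i+t}$. Partition $U_i\cap\{S\le N\}$ into atoms $Z$ of the $\F_k$, with $S=k$ on $Z$. On such an atom the word has a single value $w$. Let $F^Z$ be $F_w$ evaluated after erasing the exceedances up to time $i+k+t$. It is a function of $x_{k+t}$, so Lemma~\ref{lem:lsv}(a) and \eqref{eq:KL} give
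\[
|\Cov(\I_Z,F^Z)|\le C\,\p(Z)\,t^{1-1/\alpha}.
\]
Also $F^Z=F_w$ unless $U_{i+j}$ occurs for some $t<j\le t+k$. For $j\ge k$, Lemma~\ref{lem:lsv}(a) gives $\p(Z\cap U_{i+j})\le\p(Z)\eps/b$. Hence
\[
|\Cov(\I_Z,F_w-F^Z)|\le C\eps k\,\p(Z)+\sum_{t<j<k}\p(Z\cap U_{i+j}).
\]
Summing over the atoms, we obtain
\begin{multline*}
\tfrac12\Gamma_i\le\p(U_i\cap\{S>N\})+C\eps t^{1-1/\alpha}+C\eps\,\E\big(S\,\I_{U_i\cap\{S\le N\}}\big)\\
+\sum_{t<j<N}\p(U_i\cap\{S>j\}\cap U_{i+j}).
\end{multline*}
By \eqref{eq:tail}, the first term is $O(\eps^{1/\alpha})$, and $1/\alpha\ge2-\alpha$. The expectation is at most $C\eps t+C\sum_{k\ge t}\delta_k$. By \eqref{eq:tail} and Lemma~\ref{lem:lsv}(c), the last sum is at most $C\eps\sum_{j>t}\delta_j$. Since $\eps t$, $t^{1-1/\alpha}$ and $\sum_{k\ge t}\delta_k$ are all $O(\eps^{1-\alpha})$, the proof is complete.
\end{proof}

For $\eps=1/n$, neither rate can be improved, whichever cluster process is used.

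\begin{proposition}\label{prop:sharp}
Let $\p=m$, $d=1$ and $B_i=(1/2,1/2+1/n]$, with $n$ large. If $\alpha_i=\alpha$ for all $i$, then $\Xi$ is at distance at least $cn^{\alpha-1}$ from every Poisson cluster process. If every $T_i$ is the doubling map and $n=2^k$, the distance is at least $c\log n/n$.
\end{proposition}

\begin{proof}
For the doubling map, a visit is an occurrence of the binary word $10^{k-1}$. Two visits are impossible at distance less than $k$, and independent otherwise. The number of visits thus has mean $1$ and second moment at most $2$.

For the intermittent map, a visit is followed by a point of $(0,2/n]$. On the left branch, $x^{-\alpha}$ decreases by at most $\alpha2^\alpha$ per step, so visits are at least $cn^\alpha$ steps apart. Integrating $\rho_i(x)\le\min\{ax^{-\alpha},\rho_i(1)x^{-1-\alpha}\}$ shows that $\rho_i\ge\rho_i(1)\ge c$. So the mean number of visits is bounded below, and by Lemma~\ref{lem:lsv}(c) the second moment is bounded above.

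In both cases the Cauchy--Schwarz inequality bounds $\p(\Xi\ne0)$ from below, and Lemma~\ref{lem:lower} applies.
\end{proof}

Around most centres the clusters are trivial.

\begin{corollary}\label{cor:poisson}
For every sequence $\alpha_i\in(0,\alpha]$ there is a set $\mathcal E$ of Hausdorff dimension zero with the following property. Let $\zeta\in(0,1]\setminus\mathcal E$ and $R>0$. For each $n$, let the targets be subintervals of $[\zeta-R/n,\zeta+R/n]$, each divided into $d$ intervals. Then the total variation distance between $\Xi$ and the Poisson process with the same intensity tends to $0$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:lsv} with $\eps=2R/n$, and regard the Poisson process as a cluster process with one-point clusters. Its cluster intensity differs from that of $\Xi^q$ by a measure of total variation at most $3\sum_i\sum_{k=1}^q\p(U_i\cap U_{i+k})$. By Lemma~\ref{lem:lsv}(c), the terms with $k>k_0$ contribute at most $C(q/n+\sum_{k>k_0}\delta_k)$. It therefore suffices to show that, for each fixed $k$, only $o(n)$ of the events $U_i\cap U_{i+k}$ are non-empty.

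Fix $k$, $R$, $b$ and $\delta>0$. Let $N$ be a power of $2$ and put $r=2R/N$. On $[b,1]$ the derivatives of the maps $T_{i,k}$ are at least $1+c(b)>1$. So $\{x\in[b,1]:|T_{i,k}(x)-x|\le2r\}$ consists of at most $2^k$ intervals of length $O(r)$. Its closed $r$-neighbourhood $E_{i,N}$ meets at most $C$ intervals of the grid of mesh $1/N$.

The points that belong to at least $\delta N$ of the sets $E_{i,N}$, $i<N$, are thus covered by $C/\delta$ intervals of length $1/N$. The points with this property for infinitely many $N$ form a set of dimension zero. Let $\mathcal E$ be the union of these sets over $k,R,1/b,1/\delta\in\mathbb N$. If $\zeta>b$, $N/2<n\le N$ and $n$ is large, then $U_i\cap U_{i+k}\ne\emptyset$ forces $\zeta\in E_{i,N}$. For $\zeta\notin\mathcal E$ this happens for at most $2\delta n$ indices, and $\delta$ is arbitrary.
\end{proof}

\subsection{Times and positions of the visits}

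We now compute limits. For interval maps and centres $z_i\in[0,1]$ we consider, as in \cite{FFM,Z22}, the process of times and positions
\[
N_n=\sum_{i\ge0}\delta_{(i/n,\;n(\TF_i-z_i))}\quad\text{on }[0,\infty)\times\R .
\]
A \emph{test function} is a Lipschitz function $\phi\ge0$ with compact support, extended by $\phi(s,\pm\infty)=0$. Put
\[
Y_i=e^{-\phi(i/n,\,n(\TF_i-z_i))},\qquad V_i^q=(1-Y_i)Y_{i+1}\cdots Y_{i+q}.
\]
Suppose that the maps $T_{i,k}$ with $k\le q$ have at most $\iota_{i,q}$ monotone branches, and that
\begin{equation}\label{eq:decay}
|\Cov(v\circ\TF_i,\psi\circ\TF_{i+k})|\le\kappa_{i,k}\|v\|_{BV}\|\psi\|_1 .
\end{equation}
Define
\[
e_i(q,t)=\min\Big\{\|\rho_i\|_\infty,\ \sum_{k>q}\kappa_{i,k}+(q+1)\iota_{i,q}\sum_{k\ge t}\kappa_{i,k}\Big\}.
\]

\begin{proposition}\label{prop:local}
Assume that $\|\rho_i\|_\infty$ is dominated by a sequence with convergent Ces\`aro means, and that
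\[
\lim_{q\to\infty}\lim_{t\to\infty}\limsup_{n\to\infty}\frac1n\sum_{i<n}e_i(q,t)=0 .
\]
If $\sum_i\E V_i^q\to\Psi_q$ for each $q$, then $\E e^{-N_n(\phi)}\to\exp(-\lim_q\Psi_q)$.
\end{proposition}

\begin{proof}
Let $\phi$ be supported in $[0,H]\times[-R,R]$, and take $U_i=\{|\TF_i-z_i|\le R/n\}$ for $i\le Hn$. Then $p_i\le2R\|\rho_i\|_\infty/n$, so $\Lambda$ is bounded and $\lambda(t)\to0$ for fixed $t$. We apply Lemma~\ref{lem:rec} with $c_i=\E V_i^q$. It suffices to show that, for $t>q$,
\[
|g_{i+1}-g_i-c_ig_{i+t}|\le p_i\lambda(t)+Ce_i(q,t)/n,
\]
with $C$ depending only on $\phi$.

The left side is at most $p_i$. Since $G_{i+1}-G_i=V_i^qG_{i+q+1}$, it is also at most
\[
\sum_{q<k<t}\p(U_i\cap U_{i+k})+\sum_{k\ge t}\big|\Cov(V_i^q,G_{i+k+1}-G_{i+k})\big| .
\]
By \eqref{eq:decay}, the first sum is at most $p_i\lambda(t)+(C/n)\sum_{k>q}\kappa_{i,k}$. In the second sum, $V_i^q=v\circ\TF_i$ with $\|v\|_{BV}\le C(q+1)\iota_{i,q}$, and $G_{i+k+1}-G_{i+k}=\psi\circ\TF_{i+k}$ with $\|\psi\|_1\le2R/n$. A second use of \eqref{eq:decay} finishes the proof.
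\end{proof}

The expected number of points of $N_n$ in a compact set is bounded, so $(N_n)$ is tight. Convergence of $\E e^{-N_n(\phi)}$ on a countable dense family of test functions therefore gives convergence in distribution.

\subsection{$\beta$ transformations and the speed of convergence}

Let $T_k(x)=\beta_kx\bmod1$, where $\beta_k>1$ and $\beta_k\to\beta>1$, and let $\p=m$. Let $T(x)=\beta x\bmod1$, with invariant density $h$. The case $|\beta_k-\beta|\le k^{-\xi}$ with $\xi>1$ is treated in \cite{FFMV}, and \cite{FFV17} contains an example where slow convergence destroys the clustering. The next theorem describes the transition.

\begin{theorem}\label{thm:beta}
Let $\zeta\in(0,1)$ have prime period $p$ under $T$, and assume that it is not in the $T$-orbit of $1$. Take $z_i=\zeta$ and suppose that $k(\beta_k-\beta)\to c\in[-\infty,\infty]$. Put
\[
K=\sum_{l=0}^{p-1}\beta^{p-1-l}\,T^l(\zeta),\qquad L_s(y)=\beta^py+\frac{cK}{s}.
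\]
Then $N_n$ converges in distribution to the point process $N$ with
\[
-\log\E e^{-N(\phi)}=h(\zeta)\int_0^\infty\!\!\int_\R\big(1-e^{-\phi(s,y)}\big)\exp\Big(-\sum_{j\ge1}\phi(s,L_s^jy)\Big)\,dy\,ds .
\]
In particular, for $r,u>0$, the measure of $\{|\TF_i-\zeta|>r/n\text{ for all }i\le un\}$ tends to $\exp(-2rh(\zeta)\int_0^u\theta(s)\,ds)$, where
\[
\theta(s)=1-\beta^{-p}\min\Big\{1,\Big(\frac{\beta^p+1}2-\frac{|c|K}{2rs}\Big)_+\Big\}.
\]
\end{theorem}

Thus the extremal index $1-\beta^{-p}$ of the unperturbed map survives exactly when $c=0$. For $\beta_k=\beta+k^{-\xi}$, the limit is a Poisson process if $0<\xi<1$, while for $\xi=1$ the extremal index depends on both time and level.

\begin{proof}
By \cite[Sections~2 and~3]{CR07}, the $\rho_i$ are bounded in $BV$, and $\|P_{i,k}g\|_{BV}\le C\vartheta^k\|g\|_{BV}$ for some $\vartheta<1$ and all $g$ of zero mean. So \eqref{eq:decay} holds with $\kappa_{i,k}=C\vartheta^k$, and Proposition~\ref{prop:local} applies. We compute the limit of $n\E V_i^q$ as $i/n\to s>0$, substituting $\TF_i=\zeta+y/n$ with $y$ bounded.

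First consider the density. The functions $\rho_i-P_{i-k,k}1$ and $h-P^k1$ are $O(\vartheta^k)$ in $L^\infty$, where $P$ is the transfer operator of $T$. The value $P_{i-k,k}1(x)$ is the number of preimages of $x$ divided by the product of the slopes. The preimages are generated by the maps $x\mapsto(x+a)/\beta_j$, with integers $a\ge0$, subject to staying below $1$. Since $\zeta$ is not in the orbit of $1$, their number is constant for $x$ near $\zeta$ and slopes near $\beta$. Letting $n\to\infty$ and then $k\to\infty$, we see that $h$ is continuous at $\zeta$ and that $\rho_i(\zeta+y/n)\to h(\zeta)$.

Next consider the orbit. The points $\zeta_l=T^l(\zeta)$ are all positive, so $T$ is continuous at each of them. For fixed $l$ and large $n$, the numbers $y_l=n(T_{i,l}(\zeta+y/n)-\zeta_l)$ therefore satisfy
\[
y_l=\beta_{i+l}\,y_{l-1}+n(\beta_{i+l}-\beta)\zeta_{l-1},\qquad\text{where } n(\beta_{i+l}-\beta)\to c/s .
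\]
Hence $y_{jp}\to L_s^jy$, also when $c=\pm\infty$. If $p\nmid l$, then $\zeta_l\ne\zeta$ and $Y_{i+l}=1$ for large $n$. By dominated convergence, $\Psi_q$ is the stated integral with the inner sum restricted to $j\le q/p$. Letting $q\to\infty$ proves the first assertion.

The intensity of $N$ is at most a multiple of Lebesgue measure, so the void probabilities of boxes converge. To compute them, let $\phi$ increase to $\infty$ on $(0,u)\times(-r,r)$ and vanish elsewhere. The orbits of $L_s$ are monotone, so an orbit that leaves $(-r,r)$ never returns. The inner integral therefore tends to the length of $\{|y|<r:|L_sy|\ge r\}$, which is $2r\theta(s)$.
\end{proof}

\section{Random dynamical systems}\label{sec:random}

Let $\sigma$ be an ergodic measure preserving map of a probability space $(\Omega,\mathbb Q)$. All objects below are assumed measurable in $\omega$. Let $f_\omega$ be maps of $[0,1]$ with finitely many branches, each $C^1$ up to its endpoints with non-vanishing derivative, and put $f_\omega^k=f_{\sigma^{k-1}\omega}\circ\dots\circ f_\omega$. Let $\mu_\omega=h_\omega m$ be probabilities with $h_\omega\in BV$ and $(f_\omega)_*\mu_\omega=\mu_{\sigma\omega}$. We assume that $\int\|h_\omega\|_\infty\,d\mathbb Q<\infty$ and that, almost surely,
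\begin{equation}\label{eq:rdecay}
|\Cov_{\mu_\omega}(v,\psi\circ f_\omega^k)|\le\kappa_k(\omega)\|v\|_{BV}\|\psi\|_1,\qquad\sum_k\kappa_k(\omega)<\infty .
\end{equation}
No uniformity or integrability of the $\kappa_k$ is required. The fibred Lasota--Yorke maps of \cite[Section~5]{FFMV} satisfy these assumptions with uniform exponential bounds.

Let $\omega\mapsto z_\omega\in[0,1]$ be any target. For $y\ne0$, with $\pm$ denoting the sign of $y$, put $h_\omega^*(y)=h_\omega(z_\omega\pm)$ and
\[
L_\omega^k(y)=\begin{cases}(f_\omega^k)'(z_\omega\pm)\,y,&\text{if }f_\omega^k(z_\omega\pm)=z_{\sigma^k\omega},\\ \infty,&\text{otherwise.}\end{cases}
\]
We extend $h_\omega$ by zero outside $[0,1]$, so that at an endpoint only one side matters.

\begin{theorem}\label{thm:random}
For $\mathbb Q$-almost every $\omega$, under $\mu_\omega$, the process
\[
N_n=\sum_{i\ge0}\delta_{(i/n,\;n(f_\omega^i-z_{\sigma^i\omega}))}
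\]
converges in distribution to a point process $N$. Its law does not depend on $\omega$ and is given by
\[
-\log\E e^{-N(\phi)}=\int_0^\infty\!\!\int_\Omega\int_\R\big(1-e^{-\phi(s,y)}\big)\exp\Big(-\sum_{k\ge1}\phi(s,L_\omega^ky)\Big)h_\omega^*(y)\,dy\,d\mathbb Q\,ds .
\]
\end{theorem}

If almost surely all the $L_\omega^k$ are infinite, $N$ is a Poisson process. This is the situation of \cite[Section~5]{FFMV}, where the driving is Bernoulli, there are finitely many maps, and the centre is Lebesgue typical. In contrast with \cite{AFGV,AHV}, which allow other reference measures and other targets, no limit is assumed to exist.

\begin{proof}
We use Proposition~\ref{prop:local} with $\rho_i=h_{\sigma^i\omega}$. Here $e_i(q,t)=e_{q,t}(\sigma^i\omega)$ for a function satisfying $e_{q,t}(\omega)\le\|h_\omega\|_\infty$. By \eqref{eq:rdecay}, $e_{q,t}\to0$ almost surely as $t\to\infty$ and then $q\to\infty$. Birkhoff's theorem and dominated convergence verify both hypotheses of the proposition.

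Fix $\phi$ and $q$. We have $n\E V_i^q=F_n(i/n,\sigma^i\omega)$, where $F_n(s,\omega)$ equals
\[
\int\big(1-e^{-\phi(s,y)}\big)\exp\Big(-\sum_{k=1}^q\phi\big(s+\tfrac kn,\ n(f_\omega^k(z_\omega+\tfrac yn)-z_{\sigma^k\omega})\big)\Big)h_\omega\big(z_\omega+\tfrac yn\big)\,dy .
\]
The one-sided limits of $h_\omega$, $f_\omega^k$ and $(f_\omega^k)'$ exist at every point. Hence $F_n(\cdot,\omega)$ converges uniformly to $F(\cdot,\omega)$, the integral in $y$ of the statement with the sum restricted to $k\le q$.

The functions $\sup_{n\ge M}\sup_s|F_n(s,\omega)-F(s,\omega)|$ are at most $C\|h_\omega\|_\infty$, and they decrease to $0$ as $M\to\infty$. Applying Birkhoff's theorem to them, we may replace $F_n$ by $F$ in $\sum_i\E V_i^q$. The function $F$ has bounded support in $s$ and is Lipschitz in $s$ with constant $C_q\|h_\omega\|_\infty$. So Birkhoff's theorem for the functions $F(s,\cdot)$, with $s$ rational, gives almost surely
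\[
\frac1n\sum_iF(i/n,\sigma^i\omega)\to\int_0^\infty\!\!\int_\Omega F\,d\mathbb Q\,ds .
\]
Proposition~\ref{prop:local} now yields the stated limit of $\E e^{-N_n(\phi)}$ for each $\phi$ and almost every $\omega$. A countable dense family of test functions determines the limit law, so the exceptional set can be chosen independently of $\phi$.
\end{proof}

\end{document}
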